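\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calW}{\mathcal W}
\newcommand{\sd}{\mathsf d}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\newcommand{\sT}{\mathsf T}
\newcommand{\sfq}{\mathsf q}
\newcommand{\fj}{\mathfrak j}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
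\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolic theory of differential edge operators]
{Hyperbolic theory of differential edge operators: boundary value problems for wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study wave operators with timelike edge singularities, subject to pseudodifferential boundary conditions of the kind introduced by Mazzeo and Vertman in the elliptic case. If the Bessel orders at the edge are at least $1/2$, or if no light rays glide along the edge, we prove that strong well-posedness is equivalent to the uniform Lopatinskii condition. In general this extension of the Kreiss--Sakamoto theorem is false: at gliding covectors the Calder\'on subspace has to be replaced by a cone. The resulting condition is always sufficient. It is also necessary for a class of operators which includes the scalar ones with trivial fibre.
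\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%
Wave operators which degenerate along a timelike submanifold occur in diffraction by cones and edges, in the theory of fields near strings and solenoids, and on asymptotically anti-de Sitter spacetimes. In polar coordinates each of them is, up to a weight, a differential edge operator. Often the operator does not determine an evolution by itself, and a condition must be imposed on the leading terms of solutions at the edge. The question addressed here is which conditions give a well-posed problem.

Let $x$ be the distance to the edge $B$, let $y=(t,y')$ be coordinates along $B$, and let $z$ range over the fibre $F$. Our operators have the form
\begin{equation}\label{P}
P=-\del_x^2+\frac{N_y^2-\frac14}{x^2}+p(y,D_y)+x^{-1}L,
\end{equation}
where $N_y^2$ is a positive Laplace type operator on $F$, $p(y,D_y)$ is a wave operator on $B$, and $L$ is a second order edge operator. Each eigenvalue $\nu\in(0,1)$ of $N_y$ contributes two terms
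\[
x^{1/2-\nu}\phi_\nu+(2\nu)^{-1}x^{1/2+\nu}\psi_\nu
\]
to the expansion of an $L^2$ solution. The pair $\Tr u=(\phi,\psi)$ is the Cauchy data of $u$. A boundary problem consists of the equations
\[
Pu=f,\qquad Q(\Tr u)=g,
\]
with $Q$ a pseudodifferential system on $B$.

For elliptic edge operators this formulation is due to Mazzeo and Vertman \cite{MV}, building on \cite{M}; see also Krainer and Mendoza \cite{KM}. There the problem is Fredholm if the symbol of $Q$ is invertible on the Calder\'on subspace, the space of Cauchy data of decaying solutions of the model Bessel operator. For hyperbolic equations with a smooth boundary, the corresponding result is the theorem of Kreiss \cite{Kr} and Sakamoto \cite{Sa}, presented in \cite{CP}. It states that strong well-posedness is equivalent to the uniform Lopatinskii condition, whatever the curvature of the boundary.

Much is known about waves near edges under particular boundary conditions. For the Friedrichs extension we mention \cite{CT} and \cite{MVW}. When $\dim B=1$, Hintz \cite{Hi} has developed a general solvability theory. He allows non-symmetric model operators, which we do not; in the symmetric ultrastatic case he recovers the Friedrichs solution, and he leaves other boundary conditions open. On anti-de Sitter spaces, where $F$ is a point, Dirichlet, Robin, dissipative and certain pseudodifferential conditions have been treated by energy methods \cite{Va}, \cite{Wa}, \cite{GW}, \cite{HLSW}, \cite{DM}. Gannot \cite{Ga} studies the Lopatinskii condition for the stationary, elliptic problem, and \cite{EGV}, \cite{EUW} relate the Dirichlet-to-Neumann map to fractional powers of the wave operator on $B$. The trace $\psi$ is also the observed quantity in \cite{ESV} and \cite{JS}. We know of no earlier criterion of Kreiss--Sakamoto type in these settings.

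The precise statements are in \S\ref{outline}; informally they are as follows. The uniform Lopatinskii condition is always necessary for strong well-posedness. It is sufficient if every $\nu$ is at least $1/2$. It is also sufficient, for all $\nu$, if no light rays glide along the edge. In the remaining case it is not sufficient. Whispering gallery waves of frequency $\lambda$ are then coupled to the boundary condition so strongly that they can grow like $\exp(c\lambda^{(1-2\nu)/3}t)$, although every frozen problem is uniformly stable. The classical theorem, in which $\nu=1/2$, thus lies exactly at a threshold. We restore well-posedness by enlarging the Calder\'on subspace, at gliding covectors, to an explicit cone. When there is just one eigenvalue below $1/2$, no smaller set will do.

The proof does not use a Kreiss symmetrizer. We argue by contradiction at high frequency, as is customary for resolvent estimates \cite{Bu}. Multipliers of Morawetz type \cite{Mo} give a radiation condition at an intermediate distance from the edge, and we carry this back to the edge with Bessel functions of the tangential wave operator. In the absence of gliding rays we also prove a variable coefficient analogue of the smoothing estimate of \cite{BPST}. The multiplier there is a bounded function of the generator of dilations, a device from scattering theory, see \cite{So}. The counterexamples start from Friedlander's model \cite{Fr}. For smooth boundaries, the influence of gliding rays on problems which \emph{violate} the uniform Lopatinskii condition was studied by Ikawa \cite{Ik} and Eskin \cite{Es}.

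There are some limitations. As in \cite{MV}, the indicial roots in the critical range are assumed constant, and we exclude the borderline orders $0$ and $1$. Moreover, we prove only the sufficiency of the cone condition if several eigenvalues lie below $1/2$, or if rays glide over just a part of the fibre.

%%%%%%%%%%%%%%%%%%%%
\section{Wave operators of edge type}\label{review}
%%%%%%%%%%%%%%%%%%%%
We first describe the operators, their models and their Cauchy data. Background on edge structures may be found in \cite{M} and \cite{MV}.

\medskip
\noindent{\bf Edge structures.}
Let $X$ be a compact manifold whose boundary fibres over a closed manifold $B_0$, with closed fibre $F$. Set $M=\R_t\times X$, $B=\R_t\times B_0$ and $b=\dim B$. Fix a collar of $\del X$ with defining function $x$. An edge operator is locally a polynomial in $x\del_x$, $x\del_y$, $\del_z$ with smooth coefficients. All operators act on a Hermitian bundle, into which we absorb a smooth density, so that locally the measure is $dx\,dy\,dz$. Inner products are linear in the first argument. All coefficients are independent of $t$ for $t\gg0$ and for $t\ll0$.

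\begin{defn}
A wave operator of edge type is a second order differential operator $P$ on the interior of $M$ with the following properties. Its principal symbol is scalar and Lorentzian, of signature $(-,+,\dots,+)$, with $dt$ timelike. Near $\del M$ it has the form \eqref{P}, where $N_y^2$ is a self-adjoint, positive definite Laplace type operator on $F_y$, $p$ is a Lorentzian quadratic form on $T^*B$ with $dt$ timelike, and $L$ is an edge operator of order two.
\end{defn}

One example is the wave operator, on half-densities, of a metric $dx^2+x^2g_{F_y}+g_B+O(x)$ with $\dim F\geq2$. Here $N_y^2=\Delta_{F_y}+(\dim F-1)^2/4$, and the error may contain all cross terms in $dx$, $dy$, $x\,dz$. Another is the wave operator of a moving Aharonov--Bohm solenoid of flux $\alpha\in(0,1)$, for which $N_y$ has eigenvalues $|n+\alpha|$, $n\in\mathbb Z$. A third is the rescaled Klein--Gordon operator of an asymptotically anti-de Sitter metric $x^{-2}(dx^2+g_x)$; here $F$ is a point and $N$ is a number determined by the mass.

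\medskip
\noindent{\bf The gliding set.}
Let $q(y,z,\eta)$ be the edge principal symbol of $L$ at $x=0$, evaluated on $\eta\cdot dy/x$. Thus $P$ contains the term $x\,q(y,z,D_y)$, and rays nearly tangent to the edge are bent towards it where $q>0$. In $T^*B\setminus0$ we define
\begin{align*}
\calG&=\text{closure of }\{p=0,\ q(y,z,\eta)>0\text{ for some }z\},\\
\calG_0&=\text{closure of }\{p=0,\ q(y,z,\eta)>0\text{ for all }z\}.
\end{align*}
These sets coincide if $F$ is a point. They are empty if $b=1$, and also for anti-de Sitter metrics with $\del_xg_x|_{x=0}=0$, in particular the Einstein ones.

\medskip
\noindent{\bf Indicial roots and the trace bundle.}
Write $A_y=-\del_x^2+x^{-2}(N_y^2-\frac14)$. Since
\begin{equation}\label{indicial}
A_y(x^{1/2+a}e)=x^{a-3/2}(N_y^2-a^2)e,
\end{equation}
the indicial roots are the numbers $\frac12\pm\nu$ with $\nu$ an eigenvalue of $N_y$.

\begin{assumption}
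The number $1$ is not an eigenvalue of any $N_y$, and the eigenvalues $\nu_1\leq\nu_2\leq\cdots$ which lie in $(0,1)$ do not depend on $y$.
\end{assumption}

This is assumed throughout; the other eigenvalues may vary. The eigenspaces with $\nu<1$ form the trace bundle $\calE=\bigoplus\calE_\nu$ over $B$, and we write $N$ for the restriction of $N_y$ to it. We also set $\calE_<=\bigoplus_{\nu<1/2}\calE_\nu$.

\medskip
\noindent{\bf Model operators.}
Let $P_\gamma=e^{-\gamma t}Pe^{\gamma t}$. Its Bessel operator at $(y,\eta)$ is $A_y+\sigma$, where
\[
\sigma=p(y,\eta-i\gamma\,dt),\qquad \Im\sigma=\beta\gamma,\qquad \beta=-2p(y;\eta,dt).
\]
The last expression denotes the bilinear form of $p$. If $\gamma>0$ then $\sigma\notin(-\infty,0]$, and $\beta\neq0$ on nonzero covectors with $p\leq0$. Hence the principal powers $\sigma^a$, $a>0$, extend continuously to $\gamma\geq0$, $(\eta,\gamma)\ne0$. On $\calE_\nu$ the decaying solution of the Bessel equation is
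\[
\omega_\nu(x,\sigma)=\frac{2^{1-\nu}}{\Gamma(\nu)}\sigma^{\nu/2}x^{1/2}K_\nu(x\sqrt\sigma)
=x^{1/2-\nu}+\frac{m_\nu(\sigma)}{2\nu}x^{1/2+\nu}+\cdots,
\]
where
\[
m_\nu(\sigma)=-2^{1-2\nu}\frac{\Gamma(1-\nu)}{\Gamma(\nu)}\,\sigma^\nu .
\]
We write $m(\sigma)=\bigoplus m_\nu(\sigma)$. The standard bounds for $K_\nu$ in the closed right half-plane give
\begin{equation}\label{Kbound}
|\omega_\nu(x,\sigma)|\lesssim(x^{-1}+|\sigma|^{1/2})^{\nu-1/2}.
\end{equation}

\medskip
\noindent{\bf Cauchy data.}
If $\phi_\nu$ is a smooth section of $\calE_\nu$, then $P(x^{1/2-\nu}\phi_\nu)$ is the sum of a term of order $x^{-1/2-\nu}$, which involves no derivatives of $\phi_\nu$, and a remainder $O(x^{1/2-\nu})$. The first term can be solved away by \eqref{indicial} with $a=1-\nu$, using a logarithm if $1-\nu$ is an eigenvalue. We obtain smooth bundle maps $\calK_\nu,\calK_\nu'$ from $\calE_\nu$ to smooth sections over the fibres, such that
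\[
\calK\phi=\sum_\nu x^{1/2-\nu}(1+x\,\calK_\nu+x\log x\,\calK'_\nu)\phi_\nu
\]
satisfies $P\calK\phi_\nu=O(x^{1/2-\nu}\log x)$. This is square integrable near $x=0$. Each $\calK_\nu$ is unique up to a map $\calE_\nu\to\calE_{1-\nu}$, and we fix a choice.

We call $u$ regular, with Cauchy data $\Tr u=(\phi,\psi)$, if near $\del M$
\begin{equation}\label{regular}
u=\calK\phi+x^{1/2+N}(2N)^{-1}\psi+w,
\end{equation}
where $\phi$, $\psi$ and $x^{-2}(x\del_x)^a\del_z^\alpha w$, $a+|\alpha|\leq2$, have sufficiently many $y$-derivatives in $L^2_{\rm loc}$. If $u$ is regular for $P$, and $u'$ is regular for $P^*$ with compact support, then
\begin{equation}\label{green}
\la Pu,u'\ra-\la u,P^*u'\ra=\la\psi,\phi'\ra-\la\phi,\psi'\ra .
\end{equation}
To see this, integrate by parts over $x\geq\epsilon$. The boundary term has a limit, which is its coefficient of $\epsilon^0$. Besides the right side of \eqref{green}, this coefficient contains only a pairing of $\phi_\nu$ with $\phi'_{1-\nu}$, without derivatives. We use the freedom in $\calK$ for $P^*$ to cancel that pairing.

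If we know only that $u$ and $Pu$ are locally square integrable up to $\del M$, we define the distributions $(\phi,\psi)=\Tr u$ by \eqref{green}, testing against $u'$ of the form \eqref{regular} with $w=0$ near $\del M$. Then \eqref{green} holds for every regular $u'$, since the remainder in \eqref{regular} is a limit in graph norm of sections which vanish near $\del M$. The same definitions, with the same $\calK$, apply to $P_\gamma$.

%%%%%%%%%%%%%%%%%%%%
\section{Outline and statement of the main results}\label{outline}
%%%%%%%%%%%%%%%%%%%%
Let $H^1_b(M)$ be the Sobolev space of vector fields tangent to $\del M$. Near $\del M$ its norm is
\[
\|u\|_b^2=\gamma^2\|u\|^2+\|x\del_xu\|^2+\|\del_yu\|^2+\|\del_zu\|^2 .
\]
Sobolev norms on $B$ are defined locally by powers of $\Lambda=(\gamma^2+|D_y|^2)^{1/2}$. Put
\begin{gather*}
\calB=\bigoplus_\nu H^{1/2+\nu}(B;\calE_\nu)\oplus\bigoplus_\nu H^{1/2-\nu}(B;\calE_\nu),\\
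\calH=\{u\in H^1_b(M):\ P_\gamma u\in L^2,\ \Tr u\in\calB\}.
\end{gather*}

Let $W=\bigoplus W_k$ be a bundle over $B$ with the same rank as $\calE$, and let $\calW=\bigoplus H^{d_k}(B;W_k)$. A boundary condition is a matrix $Q_\gamma:\calB\to\calW$ of classical pseudodifferential operators with large parameter $\gamma$, whose orders are those dictated by these spaces. Its principal symbol $Q(y,\eta,\gamma)$ is smooth for $\gamma\geq0$, $(\eta,\gamma)\neq0$. One may add to $Q_\gamma$ any family whose norm tends to zero as $\gamma\to\infty$.

\begin{defn}
The problem $(P,Q)$ is strongly well-posed if, for all large $\gamma$, the map $(P_\gamma,Q_\gamma\Tr):\calH\to L^2\oplus\calW$ is bijective and
\begin{equation}\label{main}
\gamma\|u\|_b^2+\|\Tr u\|^2_{\calB}\leq C\left(\gamma^{-1}\|P_\gamma u\|^2+\|Q_\gamma\Tr u\|^2_{\calW}\right)
\end{equation}
with $C$ independent of $\gamma$.
\end{defn}

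\begin{defn}
The Calder\'on subspace at $(y,\eta,\gamma)$ is
\[
\calC(y,\eta,\gamma)=\{(\phi,\psi)\in\calE_y\oplus\calE_y:\ \psi=m(\sigma)\phi\}.
\]
The Calder\'on cone at a null covector $(y,\eta)$ is
\[
\calC^+(y,\eta)=\{(\phi,\psi)\in\calE_y\oplus\calE_y:\ \psi\in\calE_<,\ \ \beta\Im\la\phi,\psi\ra\geq0\}.
\]
We consider two conditions on $Q$:
\begin{enumerate}
\item[(L)] $Q(y,\eta,\gamma)$ is injective on $\calC(y,\eta,\gamma)$ whenever $\gamma\geq0$ and $(\eta,\gamma)\neq0$;
\item[(G)] $\ker Q(y,\eta,0)\cap\calC^+(y,\eta)=\{0\}$ for every $(y,\eta)\in\calG$.
\end{enumerate}
\end{defn}

The first is the uniform Lopatinskii condition. At a null covector $m=0$, so (L) says there that $\ker Q$ is a graph $\{\phi=\calR\psi\}$. Condition (G) then reads
\begin{equation}\label{dissipative}
\beta\Im\la\calR\psi,\psi\ra<0\qquad\text{for }0\neq\psi\in\calE_< .
\end{equation}
Every $P$ admits conditions satisfying both (L) and (G); one has the symbol $\psi-\Lambda^{2N-1}(\Lambda+i\beta)\phi$. We can now state our results.

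\begin{thm}\label{sufficient}
If $Q$ satisfies {\rm(L)} and {\rm(G)}, then $(P,Q)$ is strongly well-posed.
\end{thm}

\begin{thm}\label{necessary}
Let $(P,Q)$ be strongly well-posed. Then {\rm(L)} holds. If $\calE_<$ has rank one, then also $\ker Q(y,\eta,0)\cap\calC^+(y,\eta)=\{0\}$ for every $(y,\eta)\in\calG_0$.
\end{thm}

Taken together these give the

\begin{cor}
If $N_y\geq1/2$, or if $\calG$ is empty, then $(P,Q)$ is strongly well-posed if and only if {\rm(L)} holds. If $\calE_<$ has rank one and $\calG=\calG_0$, it is strongly well-posed if and only if {\rm(L)} and {\rm(G)} hold.
\end{cor}

This covers all operators with $b=1$, and all scalar operators with $F$ a point. The Dirichlet condition $\phi=g$ always satisfies (L). In the first case of the corollary, the Dirichlet-to-Neumann map is therefore bounded from $H^{1/2+N}$ to $H^{1/2-N}$, uniformly in $\gamma$. In the second case, with $\calG$ nonempty, even the Dirichlet problem fails to be strongly well-posed. Proposition~\ref{hadamard} exhibits a violation of (G) for which no estimate with a finite loss of derivatives survives.

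In \S\ref{local} we reduce to a half-space and separate the singular part of a solution from its part of finite energy. The a priori estimate is proved in \S\ref{apriori} and \S\ref{smoothing}. If it fails, there is a sequence of approximate solutions concentrating at one point $(y_0,\eta_0,\kappa_0)$ of the parameter space. We show that their Cauchy data asymptotically satisfy the relations defining $\calC$, or at a gliding point those defining $\calC^+$, and this contradicts (L) or (G). Existence, uniqueness and necessity are treated in \S\ref{final}.

%%%%%%%%%%%%%%%%%%%%
\section{Trace and Poisson operators on a half-space}\label{local}
%%%%%%%%%%%%%%%%%%%%
From now on $\chi\in C_c^\infty([0,2))$ is a fixed cutoff, equal to $1$ on $[0,1]$.

\subsection{Localization}\label{localization}
Near a point $y_*\in B$, trivialize the fibration and the bundles, and choose an orthonormal frame $e_j(y)$ of $\calE$ with $N_ye_j=\nu_je_j$. Compose all coefficients, and the symbol of $Q$, with a smooth map from $\R^b$ to a small ball about $y_*$ which is the identity near $y_*$ and is constant outside a compact set. Multiply $L$ by a nonnegative cutoff, equal to $1$ near $(x,y)=(0,y_*)$ and with small support. The result is a problem on $\R^+\times\R^b\times F$ which inherits (L) and (G). We may suppose that all $d_k=0$. Then $Q$ is an operator of order zero acting on the normalized Cauchy data
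\[
c=(\Lambda^{1/2+N}\phi,\ \Lambda^{1/2-N}\psi).
\]

It suffices to prove Theorem~\ref{sufficient} for these problems, with $\|u\|_b$ taken over $x\leq1$ and with uniqueness in $L^2$. Indeed, take a uniform partition of unity $\chi_i$ on $M$ which near $\del M$ depends only on $y$, and similar cutoffs $\chi_i'$ equal to $1$ near the support of $\chi_i$. These commute with $\Tr$. Their commutators with $P_\gamma$ are bounded by $\|\cdot\|_b$, and those with $Q_\gamma$ have norm $o(1)$ as $\gamma\to\infty$. So the local estimates, together with the classical ones in the interior, add up to \eqref{main}. If $G_i$ are the local inverses, then $\sum\chi_i'G_i\chi_i$ is a right inverse up to an error which is $o(1)$ for the norm $(\gamma^{-1}\|f\|^2+\|g\|^2)^{1/2}$.

Since $e_j(y)$ is close to $e_j:=e_j(y_*)$, there is a smooth family of unitary operators on $L^2(F)$, equal to the identity modulo smoothing operators, taking $e_j$ to $e_j(y)$. We conjugate by this family. The projector $\Pi$ onto $\calE$ and the operator $A_y\Pi$ are then independent of $y$. Set $Z=N_{y_*}$ and
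\[
\sd_C=(D_x,\,x^{-1}Z),\qquad \sd=(\sd_C,\,D_y-i\gamma\,dt).
\]
Because the principal symbol of $L$ is real and scalar, we have
\[
P_\gamma=A_y+T+S+S',\qquad S=\sum\sd_\alpha\,x\,c_{\alpha\alpha'}(x,y)\,\sd_{\alpha'} .
\]
Here $T$ is $p(y,D_y-i\gamma\,dt)$ in divergence form, and $S'$ is of first order in $\sd$. The coefficients of $S$ and $S'$ are smooth families of operators of order zero on $F$. The $c_{\alpha\alpha'}$ have small support and satisfy $c_{\alpha\alpha'}^*=c_{\alpha'\alpha}$. Their purely tangential block at $x=0$ is the form $q$, conjugated as above.

\subsection{The Friedrichs domain}
On functions of finite energy, $A_y$ denotes the Friedrichs extension in $L^2(\R^+\times F)$.

\begin{lemma}\label{cone}
Uniformly in $y$,
\[
\la A_yv,v\ra\asymp\|\sd_Cv\|^2,\qquad
\|A_yv\|\asymp\|A_y\Pi v\|+\|\sd_C\sd_C(1-\Pi)v\| .
\]
The domain of $A_y$ consists of the sums $\chi(x)x^{1/2+N}(2N)^{-1}\psi+w$ with $\psi\in\calE$ and $w,\sd_C\sd_Cw\in L^2$. The coefficient $\psi=\psi(v)$ is continuous in the graph norm. For every $x_1>0$,
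\begin{equation}\label{second}
\|x\,\sd_C\sd_Cv\|_{L^2(x\leq x_1)}\lesssim x_1\|A_yv\|+\|\sd_Cv\| .
\end{equation}
\end{lemma}

\begin{proof}
The first equivalence follows from Hardy's inequality and the positivity of $N_y$. On the Mellin line corresponding to $x^2L^2$, the operator $x^2A_y$ becomes $N_y^2-(1+i\xi)^2$, whose inverse is dominated by $(\xi^2+N_y^2)^{-1}$. Between this line and that of the form domain $xL^2$, the only poles are those giving the terms $x^{1/2+\nu_j}e_j$. Shifting the contour yields the description of the domain and the second equivalence. This also gives \eqref{second} for $(1-\Pi)v$. For $\Pi v$ use the pointwise bound $|\sd_C\sd_C\Pi v|\lesssim|A_y\Pi v|+x^{-1}|\sd_C\Pi v|$.
\end{proof}

For functions of $(x,y,z)$, set $\|v\|_l=\|(A_{y_*}+\Lambda^2)^{l/2}v\|$, $l=1,2$. By \eqref{second} and the smallness of the support of $S$, for large $\gamma$
\begin{equation}\label{normalell}
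\|v\|_2\lesssim\|P_\gamma v\|+\|\Lambda^2v\| .
\end{equation}
Each term of $P_\gamma$ is a $y$-independent operator bounded by $\|\cdot\|_2$, followed by a coefficient which is bounded with all its $y$-derivatives. Hence, if $\Theta$ is a scalar pseudodifferential operator in $y$ with parameter $\gamma$, of order $l$, then
\begin{equation}\label{comm}
\|[P_\gamma,\Theta]v\|\lesssim\|\Lambda^{l-1}v\|_2 .
\end{equation}
The same holds for a column of such operators with an $\ell^2$-valued symbol.

\subsection{The Poisson operator}
Define
\[
\sE\phi=\calK\big(\chi(x\Lambda)\phi\big),\qquad
\sE_0\phi=x^{1/2-N}\chi(x\Lambda)\phi,\qquad \sG=(A_y+T)\sE_0 .
\]
By homogeneity, $\sG\Lambda^{-1/2-N}$ is a pseudodifferential operator in $y$ of order $1/2$, with a symbol taking values in $L^2(\R^+\times F)$. Its commutators with scalar operators also gain one order. By the choice of $\calK$, the symbol of $P_\gamma\sE-\sG$ on $\calE_\nu$ is supported in $x\Lambda\leq2$ and is $O(\Lambda x^{1/2-\nu}\log x)$, with corresponding bounds on derivatives. Its $L^2$ norm is $O(\Lambda^\nu\log\Lambda)$, so for every $l$
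\begin{equation}\label{Eerror}
\|\Lambda^l(P_\gamma\sE-\sG)\phi\|\lesssim\|\Lambda^{l+1/2+N}\phi\| .
\end{equation}
We call $u$ $l$-regular if $u=\sE\phi+v$ with $\phi\in H^l$ and $\|\Lambda^lv\|_2<\infty$. For large $l$ such a $u$ is regular in the sense of \S\ref{review}, and $\Tr u=(\phi,\psi(v))$.

\begin{lemma}\label{reg}
There is an $l_0$ such that $u$ is $l$-regular, $l\in\mathbb N$, whenever $\Lambda^{l+l_0}u$ and $\Lambda^{l+l_0}P_\gamma u$ lie in $L^2$.
\end{lemma}

\begin{proof}
For large $C$, the operator $P_\gamma+C|D_y|^2$ is elliptic, and its product with $x^2$ is an elliptic edge operator. Apply rescaled interior estimates to the successive $y$-derivatives of $u$. This settles the region $x\geq1$, and shows that near $x=0$ two derivatives of $u$ by $x\del_x$ and $\del_z$ lie in $L^2$. Hence $A_yu\in x^{-1}L^2$ there. A shift of the Mellin contour across the poles of the terms $x^{1/2-\nu_j}e_j$ gives $u=\chi\calK\phi+v$, where $v$ and the same derivatives of $v$ lie in $xL^2$. Since $P_\gamma\calK\phi\in L^2$, we now have $A_yv\in L^2$, so $v$ is in the Friedrichs domain. Each step may be differentiated in $y$, because $A_y\Pi$ is constant, while on the range of $1-\Pi$ the indicial family has a smooth inverse throughout the strip. Each step costs a fixed number of $y$-derivatives, as does the replacement of $\chi\calK$ by $\sE$.
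\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{The a priori estimate}\label{apriori}
%%%%%%%%%%%%%%%%%%%%
This section and the next contain the proof of the

\begin{prop}\label{basic}
Assume {\rm(L)} and {\rm(G)}. Let $\|v\|_2<\infty$ and $\phi\in H^2$, and let $c$ be the normalization of $(\phi,\psi(v))$. For large $\gamma$,
\[
\calN(v,\phi)^2:=\gamma\|\Lambda^{-1}v\|_2^2+\|c\|^2\lesssim\gamma^{-1}\|P_\gamma v+\sG\phi\|^2+\|Qc\|^2 .
\]
\end{prop}

Suppose this is false. Then there is a sequence of triples $(\gamma,v,\phi)$ with $\gamma\to\infty$ and $\calN(v,\phi)=1$, along which the right side tends to zero. We suppress the index of the sequence.

\subsection{Concentration at a point}
Fix $\delta>0$. For large $\gamma$, the function $\sG\phi$ vanishes on the support of $v^\circ=(1-\chi(x/\delta))v$, so $\gamma^{-1}\|P_\gamma v^\circ\|^2\to0$. The classical energy estimate gives $\gamma\|v^\circ\|_1\leq C_\delta\|P_\gamma v^\circ\|$. With \eqref{normalell} and \eqref{comm}, it follows that $\calN(v^\circ,0)\to0$. We may thus assume that $v$ is supported in $x\leq2\delta$.

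Choose a uniform partition $\sum\chi_i(y)^2=1$, with $\chi_i$ supported within $\delta$ of $y_i$. Choose cutoffs $0\leq\chi_i',\chi_i''\leq1$ supported within $3\delta$ of $y_i$, with $\chi_i'=1$ near the support of $\chi_i$ and $\chi_i''=1$ near that of $\chi_i'$. Define $P^{(i)}$ and $\sG^{(i)}$ by the substitutions
\[
c_{\alpha\alpha'}\mapsto\chi_i'c_{\alpha\alpha'},\qquad p\mapsto p(y_i,\cdot)+\chi_i''\big(p-p(y_i,\cdot)\big).
\]
Then $P^{(i)}\chi_i=P_\gamma\chi_i$, and $(\sG^{(i)}-\sG)\chi_i$ has order $-\infty$. Next choose Fourier multipliers of order zero with $\sum\Theta_a^2=1$ and bounded overlap, where $\Theta_a$ is supported in $|\eta-\eta_a|\leq\delta|(\eta_a,\gamma)|$. Put $v_{ia}=\Theta_a\chi_iv$ and $\phi_{ia}=\Theta_a\chi_i\phi$, with normalized Cauchy data $c_{ia}$. Every commutator gains a power of $\Lambda\geq\gamma$, and the symbol of $Q$ varies by $O(\delta)$ on each cell. Therefore $\sum\calN(v_{ia},\phi_{ia})^2\to1$, while
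\[
\sum_{i,a}\Big(\gamma^{-1}\|P^{(i)}v_{ia}+\sG^{(i)}\phi_{ia}\|^2+\|Q(y_i,\eta_a,\gamma)c_{ia}\|^2\Big)\leq C\delta^2+o(1)
\]
with $C$ independent of $\delta$. So for some $(i,a)$ the ratio of the corresponding summands is at most $2C\delta^2$. We keep only this piece. We now let $\delta\to0$ along the sequence, so slowly that the finitely many constants $C_\delta$ arising below from derivatives of the cutoffs are $o(\gamma^{1/2})$.

Set
\[
h=|(\eta_a,\gamma)|^{-1},\qquad \kappa=h\gamma,\qquad s=x/h .
\]
Thus $h/\kappa=1/\gamma\to0$. We may assume that $(y_i,h\eta_a,\kappa)\to(y_0,\eta_0,\kappa_0)$; if $y_i\to\infty$, we take for $y_0$ an interior point of the region where the coefficients are constant. Let $\sigma$, $\beta$ and $Q_0$ be the values of the symbols at this limit.

Put $V(s)=h^{-1}v_{ia}(hs)$ and $U(s)=h^{-1}(v_{ia}+\sE_0\phi_{ia})(hs)$. From now on $(\phi,\psi)$ denotes the Cauchy data of $U$ in the variable $s$. It agrees with $c_{ia}$ up to a relative error $O(\delta)$. After a change in $V$ which is supported in $\frac12\leq s\leq3$ and is $o(\|\phi\|)$ with its derivatives, we have
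\[
U=V+\chi(s)s^{1/2-N}\phi .
\]
We keep the same letters for the rescaled operators. Thus $\|V\|_l=\|(A_{y_*}+1)^{l/2}V\|$, $\sd=(D_s,s^{-1}Z,hD_y-i\kappa\,dt)$, and $S=\sum\sd_\alpha b_{\alpha\alpha'}\sd_{\alpha'}$ with $b_{\alpha\alpha'}=hs\,c_{\alpha\alpha'}(hs,y)$. After normalizing,
\begin{equation}\label{seq}
\begin{gathered}
\kappa\|V\|_2^2+\|\phi\|^2+\|\psi\|^2=1,\qquad \|Q_0(\phi,\psi)\|\to0,\\
(A_y+T)U+SV=f,\qquad\|f\|=o(\kappa^{1/2}).
\end{gathered}
\end{equation}
The term coming from $S'$ is $O(h\|V\|_1)=o(\kappa^{1/2})$ and has been included in $f$.

The function $U$ is supported in $hs\leq2\delta$, and its Fourier transform in $y$ is supported in a set $\Sigma$ on which $h\eta-\eta_0=o(1)$. So $T-\sigma$ has norm $o(1)$ on functions with Fourier support in $\Sigma$. By \eqref{second},
\begin{equation}\label{Ssmall}
\|SV\|_{L^2(s\leq R)}\lesssim hR\|V\|_2\quad(R\geq1),\qquad\|SV\|=o(\|V\|_2).
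\end{equation}

\subsection{Elliptic points}
Suppose that $\sigma\notin(-\infty,0]$. Let $U_0=\sum\omega_{\nu}(s,\sigma)\phi_\nu$. Then $U-U_0$ is in the Friedrichs domain, and
\[
\|(A_y+\sigma)(U-U_0)\|=o(1+\|V\|_2).
\]
Since $A_y+\sigma$ is invertible, $\|U-U_0\|_2\to0$, and hence $\psi-m(\sigma)\phi\to0$. By (L), $\phi$ and $\psi$ tend to zero, and then so does $\|V\|_2$. This contradicts \eqref{seq}.

\subsection{The energy identity}
In all remaining cases $\kappa\to0$, $\beta\neq0$ and $\sigma=-k^2$ with $k$ real. We choose the sign so that $k\beta\geq0$; then $\sqrt\sigma=ik$. Let $T_1$ and $S_1$ be the symmetric operators obtained by setting $\kappa=0$ in $T$ and $S$. From now on we also set $\kappa=0$ in $\sd$. The differences $(T-T_1-i\beta\kappa)U$ and $(S-S_1)V$ are $o(\kappa)(1+\|V\|_1)$. So, with a new $f$,
\begin{equation}\label{eq}
(A_y+T_1+i\beta\kappa)U+S_1V=f,\qquad\|f\|=o(\kappa^{1/2}).
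\end{equation}
Pair this with $U$ and take imaginary parts. By Green's formula, $\Im\la A_yU,U\ra=\Im\la\psi,\phi\ra$. By \eqref{Ssmall}, $\la S_1V,U-V\ra\to0$. Hence
\begin{equation}\label{energy}
\beta\kappa\|V\|^2=\Im\la\phi,\psi\ra+o(1).
\end{equation}
Equation \eqref{eq} also gives $\|V\|_2\lesssim1+\|V\|$. To contradict \eqref{seq}, it is therefore enough to prove that $\phi$ and $\psi$ tend to zero.

\subsection{The radiation condition}
Let $|\cdot|$ denote the $L^2$ norm in $(y,z)$ at fixed $s$, and let a prime denote $\del_s$. The next lemma locates a distance at which $V$ is already outgoing, but within which $S_1$ is still negligible.

\begin{lemma}\label{radiation}
There is a sequence $R$ with
\begin{equation}\label{scales}
\kappa R^3\to\infty,\qquad\kappa R\to0,\qquad hR^{3/2}\kappa^{-1/2}\to0,
\end{equation}
such that $R^{-1}\int_R^{2R}|V'+ikV|^2\,ds\to0$. If $k\neq0$, then $R^{-1}\int_R^{2R}|V|^2\,ds$ is bounded.
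\end{lemma}

\begin{proof}
Since $h/\kappa\to0$, the conditions \eqref{scales} hold throughout the range $\ell\kappa^{-1/3}\leq R\leq\ell^2\kappa^{-1/3}$ if $\ell\to\infty$ slowly enough. Let $a(s)=\theta(s/R)$, where $\theta$ is smooth and nondecreasing, $\theta=0$ on $[0,\frac12]$, $\theta=1$ on $[4,\infty)$, and $\theta'>0$ on $[1,2]$. On the support of $a$ we have $U=V$. Put $\fj(s)=\Im\la V'(s),V(s)\ra$. We claim that, uniformly in this range of $R$,
\begin{gather}
\int a'|V'|^2+\int as^{-3}|N_yV|^2+\beta\kappa\int a\,\fj=o(1),\label{m1}\\
\int a'\,\fj+\beta\kappa\int a|V|^2=o(1),\label{m2}\\
\kappa\int a|V'|^2\leq k^2\kappa\int a|V|^2+o(1),\label{m3}\\
\int a'\big(|V'|^2+s^{-2}|N_yV|^2\big)=(k^2+o(1))\int a'|V|^2+o(1).\label{m4}
\end{gather}
Note that $\|f\|\|V\|_1$, $h\|V\|_1^2$ and $R^{-3}\|V\|^2$ all tend to zero.

For \eqref{m1}, take the real part of the pairing of \eqref{eq} with $\Xi V$, where $\Xi=a\del_s+a'/2$. This operator is skew and commutes with $T_1$, so $T_1$ contributes nothing. Integration by parts gives
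\[
\Re\la A_yV,\Xi V\ra=\int a'|V'|^2+as^{-3}|N_yV|^2-\tfrac14(a'''+as^{-3})|V|^2,
\]
and the last term is $O(R^{-3}\|V\|^2)$. Moreover
\[
\Re\la S_1V,\Xi V\ra=\Re\sum\la b_{\alpha\alpha'}\sd_{\alpha'}V,[\sd_\alpha,\Xi]V\ra-\tfrac12\sum\la ab_{\alpha\alpha'}'\sd_{\alpha'}V,\sd_\alpha V\ra .
\]
This is $O(h\|V\|_1^2)$, because $b_{\alpha\alpha'}=O(hs)$, $b'_{\alpha\alpha'}=O(h)$ and $|[\sd,\Xi]V|\lesssim s^{-1}|\sd V|$.

The imaginary part of the pairing with $aV$ gives \eqref{m2}, with $S_1$ again contributing $O(h\|V\|_1^2)$. Its real part, multiplied by $\kappa$, gives \eqref{m3}; now $S_1$ contributes $O(\delta\kappa\|V\|_1^2)$. Finally, \eqref{m4} is the real part of the pairing with $a'V$, where we use $hs\,a'=O(h)$.

By \eqref{m1} for the smallest $R$, the integral of $s^{-3}|N_yV|^2$ over $s\geq4\ell\kappa^{-1/3}$ is bounded. The number of dyadic intervals in our range tends to infinity. So we can choose $R$ such that the same integral over $[R/2,4R]$ tends to zero.

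By the Cauchy--Schwarz inequality, \eqref{m3} and \eqref{m2},
\[
-\beta\kappa\int a\,\fj\leq k\beta\kappa\int a|V|^2+o(1)=-k\int a'\,\fj+o(1).
\]
Thus \eqref{m1} yields $\int a'(|V'|^2+k\,\fj)\leq o(1)$. This proves the lemma if $k=0$. If $k\neq0$, then \eqref{m1}, \eqref{m4} and the choice of $R$ show that $k^2\int a'|V|^2=\int a'|V'|^2+o(1)$, and that both sides are bounded. Therefore
\[
\int a'|V'+ikV|^2=2\int a'(|V'|^2+k\,\fj)+o(1)\leq o(1).\qedhere
\]
\end{proof}

\subsection{Hyperbolic and gliding points}
Fix $j$, write $\nu=\nu_j$, and let $w$ be the component of $U$ along $e_j$. Let $\sT$ be the compression of $T_1$ to the functions with Fourier support in $\Sigma$. It is bounded and self-adjoint, and $\|\sT+k^2\|\to0$. Projecting \eqref{eq}, we find
\[
-w''+(\nu^2-\tfrac14)s^{-2}w+\sT w=r,
\]
where, by \eqref{Ssmall}, for every $R\geq1$
\begin{equation}\label{r}
\|r\|_{L^2(s\leq 2R)}\lesssim\kappa^{1/2}+hR\kappa^{-1/2}.
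\end{equation}
Define $\omega(s)=\omega_\nu(s,\sT)$ and $m_\nu(\sT)$ by the spectral theorem, using boundary values from $\beta\Im\sigma>0$ on the negative axis. Let $\chi_R=\chi(s/R)$. In a spectral representation of $\sT$, Green's formula for $\omega$ and $\chi_Rw$ reads
\begin{equation}\label{transport}
\psi_j-m_\nu(\sT)\phi_j=\int\chi_R\,\omega r\,ds-\int\omega\,(2\chi_R'w'+\chi_R''w)\,ds .
\end{equation}

\begin{lemma}\label{calderon}
If $k\neq0$, or if $\nu_j\geq1/2$, then $\psi_j-m_{\nu_j}(\sigma)\phi_j\to0$.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{radiation}. By \eqref{Kbound}, the norm of $\omega(s)$ is square integrable on $(0,1)$. Under either hypothesis it is bounded for $s\geq1$. So the first integral in \eqref{transport} is $O(R^{1/2}\|r\|_{L^2(s\leq2R)})$, which tends to zero by \eqref{r} and \eqref{scales}. If $k=0$, the second integral is bounded by a multiple of
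\[
R^{-1}\int_R^{2R}|V'|\,ds+R^{-3/2}\|V\|=o(1).
\]
If $k\neq0$, integrate by parts to write it as $\int\chi_R'(\omega w'-\omega'w)\,ds$. The asymptotics of $K_\nu$ at infinity give $\omega'=-ik\omega+o(1)$ for $s\geq R$, so Lemma~\ref{radiation} again shows that it tends to zero. Finally, $m_\nu(\sT)\to m_\nu(\sigma)$ in norm.
\end{proof}

If $k\neq0$, this lemma and (L) show that $\phi,\psi\to0$, as required.

Suppose that $k=0$. By (L) we have $\phi=\calR\psi+o(1)$. By the lemma, $\psi=\psi_<+o(1)$, where $\psi_<$ is the component in $\calE_<$. If $(y_0,\eta_0)\in\calG$, then \eqref{energy} and \eqref{dissipative} give
\[
0\leq\beta^2\kappa\|V\|^2=\beta\Im\la\calR\psi_<,\psi_<\ra+o(1)\leq-C^{-1}\|\psi_<\|^2+o(1).
\]
Once more $\phi,\psi\to0$.

%%%%%%%%%%%%%%%%%%%%
\section{A smoothing estimate away from the gliding set}\label{smoothing}
%%%%%%%%%%%%%%%%%%%%
There remains the case where $k=0$ and $(y_0,\eta_0)\notin\calG$. We must show that $\psi\to0$ with no help from the boundary condition. For $\nu<1/2$ the potential in $A_y$ is attractive and $\omega$ grows, so a further estimate is needed.

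\begin{prop}\label{kato}
In this case $\displaystyle\int_0^\infty\frac{|V|^2}{s^2(1+hs^2)}\,ds$ is bounded along the sequence.
\end{prop}

Granting this, apply \eqref{transport} with $R$ \emph{fixed}. The first integral and $m_\nu(\sT)$ tend to zero. The second integral equals $-\int(2\chi_R'\omega'+\chi_R''\omega)w\,ds$, and $\omega\to s^{1/2-\nu}$ in $C^1[R,2R]$. Hence
\[
\limsup\|\psi_j\|\lesssim R^{-1-\nu}\limsup\|V\|_{L^2(R\leq s\leq2R)}\lesssim R^{-\nu}\qquad(R\geq2).
\]
Letting $R\to\infty$ shows that $\psi\to0$, and so $\phi=\calR\psi+o(1)\to0$. This finishes the proof of Proposition~\ref{basic}. The rest of the section is the proof of Proposition~\ref{kato}.

\subsection{The multiplier}
Put $s=e^\rho$ and identify $L^2(ds)$ with $L^2(d\rho)$ by $V\mapsto s^{1/2}V$. Then $D=-i(s\del_s+\frac12)$ becomes $-i\del_\rho$, and
\[
A_y=s^{-1}(D^2+N_y^2)s^{-1}.
\]
Let $\xi$ be dual to $\rho$. For a large constant $\mu_0$, set
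\[
\mu=\mu_0+hs^2,\qquad\la\xi\ra=(\xi^2+\mu^2)^{1/2},\qquad\varpi=\mu\la\xi\ra^{-2}.
\]
If $g$ is a product of powers of $h$, $s$, $\mu$ and $\la\xi\ra$, let $\Psi(g)$ be the class of operators in $\rho$ whose kernels are supported at bounded distance from the diagonal, and whose symbols, possibly operator-valued, satisfy $\|\del_\rho^l\del_\xi^na\|\lesssim g\la\xi\ra^{-n}$. On a unit interval in $\rho$, both $s$ and $\mu$ are comparable to constants. There this is the ordinary calculus with large parameter $\mu$, so the composition and boundedness theorems hold uniformly in $h$ and $\mu_0$.

Take a translation invariant partition $\sum_n\theta_n(\rho)^2=1$, let $\mu_n$ be the value of $\mu$ at the centre of the support of $\theta_n$, and define
\[
\|Y\|_\varpi^2=\sum_n\|\mu_n^{1/2}(D^2+\mu_n^2)^{-1/2}\theta_nY\|^2 .
\]
We use three facts. First, if $G\in\Psi(s^{l+l'}\varpi)$, then
\begin{equation}\label{bdd}
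|\la GY,Y_1\ra|\lesssim\|s^lY\|_\varpi\|s^{l'}Y_1\|_\varpi .
\end{equation}
Second, if such a $G$ is scalar with principal symbol $s^{2l}\varpi$, then G\aa rding's inequality with parameter gives $\Re\la GY,Y\ra\gtrsim\|s^lY\|_\varpi^2$ once $\mu_0$ is large. Third,
\begin{equation}\label{compare}
\|Y\|_\varpi\lesssim\|\mu^{-1/2}Y\|\lesssim\|DY\|_\varpi+\|Y\|_\varpi,
\end{equation}
because $\varpi\leq\mu^{-1}\leq(1+\xi^2)\varpi$.

Let $\sM$ be the Weyl quantization of $\arctan(\xi/\mu)$, with its kernel multiplied by $\chi(|\rho-\rho'|)$. It is bounded and self-adjoint, and it commutes with all operators in $(y,z)$. The $\xi$-derivative of $\arctan(\xi/\mu)$ is $\varpi$, and its $\rho$-derivative is a symbol of weight $hs^2\la\xi\ra^{-1}$. The composition formula therefore gives
\[
\sM_1:=s^{-1}\sM s=\sM-i\Omega,\qquad[D,\sM_1]\in\Psi(hs^2\la\xi\ra^{-1}),
\]
where $\Omega\in\Psi(\varpi)$ has principal symbol $\varpi$. It also gives $[\sM,a]\in\Psi((hs)^l\varpi)$ whenever $a(s)$ and all its $\rho$-derivatives are $O((hs)^l)$. We fix $\mu_0$ so that G\aa rding's inequality holds for $\Omega$ and for the symmetric operator $s\Omega=i[\sM,s]$. In particular $s\Omega\geq0$.

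Set $Y=s^{-1}V$ and
\[
J^2=\|DY\|_\varpi^2+\|ZY\|_\varpi^2 .
\]
By \eqref{compare}, it suffices to show that $J$ is bounded. Since $D_sV=(D-i/2)Y$, we have $\|\sd_CV\|_\varpi\lesssim J$. Recall that $hs\leq2\delta$ on the support of $V$, and note that $h^2s^2/\mu\leq h$. It follows that
\begin{equation}\label{small}
\|hs\,\sd_CV\|_\varpi=o(J),\qquad\|hsV\|_\varpi+\|hs\,hD_yV\|_\varpi\lesssim h^{1/2}\|V\|=o(1).
\end{equation}

\subsection{The commutator estimate}
Write \eqref{eq} as
\begin{equation}\label{eqV}
(A_y+T_1+i\beta\kappa+S_1)V=f+f_1,
\end{equation}
where $f_1$ is bounded in $L^2$ and supported in $s\leq2$. Pair this with $\sM V$ and take imaginary parts. The operator $T_1$ contributes nothing, and $f$ and $i\beta\kappa$ contribute $O(1)$. By the proper support of $\sM$ and \eqref{compare}, $f_1$ contributes $O(J)$. Thus
\begin{equation}\label{commutator}
\Im\la A_yV,\sM V\ra+\Im\la S_1V,\sM V\ra=O(1+J).
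\end{equation}

The first term equals
\[
\Re\la DY,\Omega DY\ra+\Re\la N_yY,\Omega N_yY\ra+\Im\la DY,[D,\sM_1]Y\ra .
\]
Since $D[D,\sM_1]\in\Psi(hs^2)$, the last summand is $O(h\|V\|^2)$. Hence
\begin{equation}\label{positive}
\Im\la A_yV,\sM V\ra\geq C^{-1}J^2-o(1).
\end{equation}

The second term in \eqref{commutator} equals
\[
\Im\sum\la b_{\alpha\alpha'}\sd_{\alpha'}V,[\sd_\alpha,\sM]V\ra+\frac1{2i}\sum\la[\sM,b_{\alpha\alpha'}]\sd_{\alpha'}V,\sd_\alpha V\ra .
\]
Here $[hD_y,\sM]=0$, while
\[
[s^{-1}Z,\sM]V=-i\Omega ZY,\qquad[D_s,\sM]V=-i\Omega D_sV+[D,\sM_1]Y .
\]
We have $\|hs[D,\sM_1]Y\|\lesssim h\|V\|$, so the terms containing $[D,\sM_1]$ are $o(1)$. Each other term pairs two components of $\sd V$ through an operator in $\Psi(hs\varpi)$. If one of these components belongs to $\sd_CV$, the term is $o(1+J^2)$ by \eqref{bdd} and \eqref{small}. In the purely tangential terms we replace $b_{\alpha\alpha'}$ by $hs\,c_{\alpha\alpha'}(0,y)$. The error involves an operator in $\Psi(h^2s^2\varpi)$, and is $o(1)$ by \eqref{small}. We are left with
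\begin{equation}\label{Sterm}
\Im\la S_1V,\sM V\ra=-\tfrac12\la\sfq V,hs\Omega V\ra+o(1+J^2),
\end{equation}
where $\sfq$ is the symmetric semiclassical operator in $y$ with symbol $\chi_i'q$.

We now use the hypothesis. Near $(y_0,\eta_0)$ the set $\{p=0\}$ is a smooth hypersurface, on which $q\leq0$ for all $z$. So in a fixed neighbourhood we may write $q=q_0+\vartheta p$, with $q_0\leq0$ and $\vartheta$ both smooth. Recall that $p$ was not modified on the support of $\chi_i'$. The sharp G\aa rding inequality in $y$, with $z$ as a parameter, gives
\[
\sfq V=\sfq_0V+\Theta^*T_1V+O(C_\delta h\|V\|).
\]
Here $\sfq_0\leq0$ and $\Theta$ act only in $(y,z)$, and $\Theta$, $Z\Theta Z^{-1}$ and $hD_y\Theta$ are uniformly bounded. The error contributes $O(C_\delta h\|V\|^2)=o(1)$ to \eqref{Sterm}. The contribution of $\sfq_0$ is nonnegative, since $-\sfq_0$ and $s\Omega$ are nonnegative and act in different variables.

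It remains to estimate $\la T_1V,V_1\ra$, where $V_1=hs\Omega\Theta V$. We substitute for $T_1V$ from \eqref{eqV}. Since $hs\varpi\leq h^{1/2}$, we have $\|V_1\|=o(1)$, which disposes of $f$, $f_1$ and $i\beta\kappa V$. Next, $\sd_CV_1$ is obtained by applying operators in $\Psi(hs\varpi)$ to $DY$ and $ZY$, and $hD_yV_1$ by applying such an operator to $V$. So \eqref{bdd} and \eqref{small} show that $\la A_yV,V_1\ra$ and $\la S_1V,V_1\ra$ are $o(1+J^2)$.

Altogether $\Im\la S_1V,\sM V\ra\geq-o(1+J^2)$. With \eqref{commutator} and \eqref{positive}, this gives $J^2\lesssim1+J$. Proposition~\ref{kato} follows. \qed

%%%%%%%%%%%%%%%%%%%%
\section{Well-posedness of hyperbolic edge boundary value problems}\label{final}
%%%%%%%%%%%%%%%%%%%%
We return to the notation of \S\ref{local}.

\subsection{Sufficiency}
\begin{proof}[Proof of Theorem~\ref{sufficient}]
Fix $l\in\R$ and let $u=\sE\phi+v$ be sufficiently regular. Apply Proposition~\ref{basic} to $(\Lambda^lv,\Lambda^l\phi)$. For large $\gamma$, the commutators with $\Lambda^l$ and the error \eqref{Eerror} are absorbed by the left side. Since $\gamma\|\Lambda^{l+1}\sE\phi\|^2\lesssim\|\Lambda^lc\|^2$, we obtain
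\begin{equation}\label{level}
\gamma\|\Lambda^{l+1}u\|^2+\|\Lambda^lc\|^2\lesssim\gamma^{-1}\|\Lambda^lP_\gamma u\|^2+\|\Lambda^lQc\|^2 .
\end{equation}
For $l=0$ we obtain in the same way \eqref{main} on $x\leq1$.

Next we identify the adjoint problem. Write $c=(c_1,c_2)$. Choose a smooth symbol $\widetilde m$ of degree zero, uniformly close to $\Lambda^{-2N}m(\sigma)$, and put $Q^\flat c=c_2-\widetilde m(y,D_y,\gamma)c_1$. By (L), the system $(Q,Q^\flat)$ is elliptic with parameter, hence invertible for large $\gamma$. So there are operators $Q^\sharp$ and $Q'$ of order zero for which \eqref{green} becomes
\begin{equation}\label{green2}
\la P_\gamma u,u'\ra-\la u,P_\gamma^*u'\ra=\la Qc,\Lambda^{-1}Q^\sharp c'\ra+\la Q^\flat c,\Lambda^{-1}Q'c'\ra .
\end{equation}
At the level of symbols, $\ker Q'$ is the annihilator of $\ker Q$ under the form in \eqref{green}.

After reversing time, $P_\gamma^*$ is an operator of the kind we have studied. It has the same gliding set, and $(\sigma,\beta)$ is replaced by $(\bar\sigma,-\beta)$. Its Calder\'on subspace is the annihilator of $\calC$, so $Q'$ satisfies (L). At a null covector, $\ker Q'=\{\phi'=\calR^*\psi'\}$, so $Q'$ satisfies \eqref{dissipative} on $\calG$. Thus \eqref{level} holds also for $(P^*,Q')$.

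Let $l$ be large and suppose that $\Lambda^lf,\Lambda^lg\in L^2$. By the adjoint estimate at level $-l-1$, for regular $u'$ we have
\[
|\la f,u'\ra-\la g,\Lambda^{-1}Q^\sharp c'\ra|\leq C\big(\|\Lambda^{-l-1}P_\gamma^*u'\|+\|\Lambda^{-l-1}Q'c'\|\big).
\]
The Hahn--Banach theorem gives $u$ and $g^\flat$, with $\Lambda^{l+1}u$ and $\Lambda^lg^\flat$ in $L^2$, such that
\[
\la f,u'\ra-\la u,P_\gamma^*u'\ra=\la g,\Lambda^{-1}Q^\sharp c'\ra+\la g^\flat,\Lambda^{-1}Q'c'\ra .
\]
Hence $P_\gamma u=f$, and comparison with \eqref{green2} shows that $Qc=g$. By Lemma~\ref{reg}, $u$ is regular, so it satisfies \eqref{main}. By approximation, a solution satisfying \eqref{main} exists for all $f,g\in L^2$.

For uniqueness, let $u\in L^2$ solve the homogeneous problem. For any test function $f'$, the argument just given provides a regular $u'$ with $P_\gamma^*u'=f'$ and $Q'c'=0$. Then \eqref{green2} gives $\la u,f'\ra=0$. By \S\ref{localization}, the theorem follows.
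\end{proof}

\subsection{Necessity}
We test \eqref{main} on functions supported near a point $y_0$ of the edge, using the frame of \S\ref{localization}. Let $\chi_\delta(y)$ be smooth, of $L^2$ norm one, and supported within $\delta$ of $y_0$. Whenever a profile containing a term $\chi(s)s^{1/2-N}\phi$ is evaluated at $s=\lambda x$, we understand this term to be replaced by $\chi(\lambda x)\calK(\lambda^{1/2-N}\phi)$. As in \eqref{Eerror}, this cancels the terms of $P_\gamma u$ which are not in $L^2$, and leaves a relative error $O(\lambda^{-1}\log\lambda)$.

\begin{proof}[Proof of Theorem~\ref{necessary}]
Let $|(\eta_0,\gamma_0)|=1$ with $\gamma_0>0$, let $\sigma$ be evaluated at $(y_0,\eta_0,\gamma_0)$, and let $\phi^0\in\calE$. Take $\gamma=\lambda\gamma_0$ and
\[
u=\lambda^{-1}e^{i\lambda\eta_0\cdot y}\chi_\delta(y)\chi(x/\delta)\sum\omega_\nu(\lambda x,\sigma)\phi^0_\nu .
\]
As $\lambda\to\infty$ we have $\gamma^{-1}\|P_\gamma u\|^2=O(\delta^2)+o(1)$. The normalized Cauchy data are $e^{i\lambda\eta_0\cdot y}\chi_\delta c^0+o(1)$, with $c^0=(\phi^0,m(\sigma)\phi^0)$. Letting $\lambda\to\infty$ and then $\delta\to0$ in \eqref{main}, we get
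\begin{equation}\label{pointwise}
|c^0|\leq C|Q(y_0,\eta_0,\gamma_0)c^0| .
\end{equation}
The constant depends only on that in \eqref{main}. By continuity the inequality persists at $\gamma_0=0$, which proves (L).

Now suppose that $\nu:=\nu_1<1/2$ and $\nu_j\geq1/2$ for $j\geq2$. Let $(y_0,\eta_0)$ be a null covector with $q>0$ on the whole fibre. We prove \eqref{pointwise}, with $\gamma_0=0$ and the same $C$, for $c^0=(\phi^0,e_1)$ with $\beta\Im\phi^0_1>0$. The complex multiples of these vectors are dense in $\calC^+$, so the theorem will follow by continuity. For the same reason we are free to move $(y_0,\eta_0)$ slightly.

Solve the eikonal equation $p(y,d\Phi)=0$ near $y_0$, with $d\Phi(y_0)=\eta_0$. On $L^2(\R^+\times F)$ consider
\[
\calA_y=A_y+s\,q(y,z,d\Phi(y)).
\]
The potential is comparable to $s$, and its commutator with $\sd_C$ is bounded. Hence $\calA_y$ is a smooth family of self-adjoint operators with compact resolvent, on the fixed domain $\{w\in\operatorname{Dom}A_y:sw\in L^2\}$. Its eigenfunctions span a core, so the functional $\psi_1$ is nonzero on some eigenspace. This persists for the corresponding cluster of eigenvalues at nearby $y$, and their multiplicities are locally constant on an open dense set. After moving $y_0$, we may therefore assume that $\psi_1$ is nonzero on the eigenspace of an eigenvalue $E(y)$ of constant multiplicity. We scale $\Phi$ so that $|d\Phi(y_0)|=1$.

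Let $w=w_y$ be the element of least norm in this eigenspace with $\psi_1(w)=1$. Then $\la w,\widehat w\ra=\|w\|^2\,\overline{\psi_1(\widehat w)}$ for all $\widehat w$ in the eigenspace. By Green's formula and the Fredholm alternative, there is a smooth family $w^1$, with $w^1-\chi(s)s^{1/2-\nu}\phi_1^0e_1$ in the domain, such that
\begin{equation}\label{shift}
(\calA_y-E)w^1=\zeta w,\qquad\zeta=-\phi_1^0/\|w\|^2 .
\end{equation}
Since the potential tends to infinity, $w$, $w^1$ and their derivatives decrease rapidly as $s\to\infty$. Put $\epsilon=\lambda^{-1/3}$ and
\[
\widetilde w=w+\epsilon^{2\nu}w^1+\sum_{j\geq2}\epsilon^{\nu+\nu_j}\chi(s)s^{1/2-\nu_j}\phi_j^0e_j .
\]
Then $(\calA_y-E-\epsilon^{2\nu}\zeta)\widetilde w=o(\epsilon^{2\nu})$ in $L^2$. Choose a real function $\theta(y)$, smooth uniformly in $\epsilon$, and a number $\gamma$ by
\[
2p(y;d\Phi,d\theta)=-E-\epsilon^{2\nu}\Re\zeta,\qquad
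\gamma=-\epsilon^{2\nu-1}\,\frac{\Im\zeta}{\beta}\Big|_{y=y_0}.
\]
Because $\beta\Im\phi_1^0>0$ and $\nu<1/2$, we have $\gamma\to+\infty$. Set
\[
u=\lambda^{-5/6}\epsilon^{-\nu}\,e^{i\lambda\Phi+i\lambda^{1/3}\theta}\,\chi_\delta(y)\,\chi(x/\delta)\,\widetilde w(\lambda^{2/3}x).
\]
In the variable $s=\lambda^{2/3}x$, the operator $\lambda^{-4/3}P_\gamma$ acts on the profile as
\[
\calA_y+2p(y;d\Phi,d\theta)+i\beta\gamma\epsilon=\calA_y-E-\epsilon^{2\nu}\big(\zeta+O(\delta)\big),
\]
up to an error which is $O(\epsilon)=o(\epsilon^{2\nu})$ in $L^2$ for fixed $\delta$. Consequently $\|P_\gamma u\|^2=(O(\delta^2)+o(1))\,\epsilon^{2\nu-1}$, that is,
\[
\gamma^{-1}\|P_\gamma u\|^2=O(\delta^2)+o(1).
\]
Passing from $s$ to $x$ and normalizing multiplies $\phi_j$ by $\lambda^{5/6}\epsilon^{-\nu_j}$ and $\psi_j$ by $\lambda^{5/6}\epsilon^{\nu_j}$. So the normalized Cauchy data of $u$ are
\[
e^{i\lambda\Phi+i\lambda^{1/3}\theta}\chi_\delta\,(\phi^0,e_1)+O(\delta)+o(1).
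\]
Letting $\lambda\to\infty$ and then $\delta\to0$ in \eqref{main} gives \eqref{pointwise}.
\end{proof}

\subsection{Instability and causality}
In a model case the last construction yields exact solutions. The model has an unbounded coefficient, and its boundary symbol is merely continuous at $\eta'=0$, but the solutions below concentrate at $x=0$ and at $\eta'\neq0$.

\begin{prop}\label{hadamard}
Let $0<\nu<1/2$ and $y'\in\R/2\pi\mathbb Z$. The problem
\[
\Big(\del_t^2-\del_x^2+\frac{\nu^2-\frac14}{x^2}-(1+x)\del_{y'}^2\Big)u=0,\qquad\psi=i|D_{y'}|^{2\nu}\phi,
\]
satisfies {\rm(L)}. For all large integers $\lambda$ it has a nonzero solution $e^{i\tau t+i\lambda y'}w_\lambda(x)$, rapidly decreasing in $x$, for which $-\lambda^{-(1-2\nu)/3}\Im\tau$ tends to a positive limit.
\end{prop}

\begin{proof}
Since $\nu<1/2$, we have $\Re m_\nu(\sigma)<0$ unless $\sigma=0$, and in that case $\eta'\neq0$. So $m_\nu(\sigma)\neq i|\eta'|^{2\nu}$, which is (L).

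Let $w(s,E)$ be a decaying solution of $-w''+(\nu^2-\frac14)s^{-2}w+sw=Ew$. It can be chosen holomorphic in $E$ near a Friedrichs eigenvalue $E_0$, with Cauchy data $(a(E),1)$. As in \eqref{shift}, $a(E_0)=0$ and $a'(E_0)=-\|w(\cdot,E_0)\|^2$. The function $w_\lambda=w(\lambda^{2/3}x,E)$ gives a solution if
\[
\tau^2=\lambda^2+\lambda^{4/3}E,\qquad a(E)=-i\lambda^{-2\nu/3}.
\]
The second equation has a root $E\to E_0$ with $\Im E\sim\lambda^{-2\nu/3}/|a'(E_0)|$. Taking $\Re\tau<0$ in the first, we get $-\Im\tau\sim\frac12\lambda^{1/3}\Im E$.
\end{proof}

We end by showing that Theorem~\ref{sufficient} solves the forward problem.

\begin{prop}
Suppose that $Q_\gamma=e^{-\gamma t}\mathbf Qe^{\gamma t}$ for a single operator $\mathbf Q$, and that {\rm(L)} and {\rm(G)} hold. Let $f\in L^2$ and $g\in\calW$ have compact support in $\{t\geq0\}$. Then there is a unique $u$, with $e^{-\gamma t}u\in\calH$ for all large $\gamma$, such that $Pu=f$ and $\mathbf Q\Tr u=g$. It vanishes for $t<0$.
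\end{prop}

\begin{proof}
The spaces $\calH$ and $\calW$ depend on $\gamma$ only through their norms. For complex $\gamma$ with large real part, the maps $(P_\gamma,Q_\gamma\Tr)$ form a holomorphic family. They are invertible, since a change of $\Im\gamma$ is a conjugation by a function $e^{iat}$. So the solution $u_\gamma$ with data $e^{-\gamma t}(f,g)$ is holomorphic in $\gamma$. By uniqueness, $u=e^{\gamma t}u_\gamma$ is independent of $\Im\gamma$, and hence of $\gamma$. By \eqref{main}, $\|e^{-\gamma t}u\|$ grows at most polynomially as $\gamma\to\infty$. Therefore $u=0$ for $t<0$.
\end{proof}

\end{document}
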